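\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\lb}{\bar\lambda}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\hs}{\mathfrak{hs}}

\title{Uniqueness of chiral higher-spin amplitudes in flat space\\ and the obstruction to their parity-invariant completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the Ward identities of the flat space chiral higher-spin algebra for any number of external lines, allowing amplitudes to be arbitrary distributions. In split signature every connected Poincar\'e-invariant solution is a combination of the known invariant traces with constant coefficients, so Bose symmetry leaves one amplitude at each multiplicity. We also find all disconnected solutions. We then show that the only parity-invariant solutions are combinations of products of two-point functions. In the colour-free case a change of the algebra does not help: once the cubic amplitudes of both chiralities are present, every linear symmetry is a Poincar\'e transformation.
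\end{abstract}

\section{Introduction}

The classical arguments against scattering of massless higher-spin fields in flat space \cite{Weinberg,CM} assume that amplitudes are analytic functions of momenta. They leave room for amplitudes concentrated on special kinematic configurations, and there are indications that higher-spin symmetry leads to amplitudes of just this kind \cite{JNT,ST}. The main example of an interacting theory is the chiral higher-spin theory \cite{Metsaev,PS,P17}. Its higher-point tree amplitudes vanish for generic momenta. However, following the discovery of half-collinear amplitudes in Yang-Mills theory \cite{GLSSW}, they were found to be non-zero when all undotted spinors are proportional \cite{SS}.

Amplitudes with half-collinear support had been proposed earlier by Ponomarev \cite{P22} on the grounds of symmetry. He summed the two- and three-point amplitudes of the chiral theory over helicities, recognised the results as invariant traces of an associative algebra, and suggested traces of longer products as higher-point amplitudes. The construction parallels the one in AdS space \cite{CS,DS,GV} and underlies a proposal for flat space holography \cite{P22a,P22b,PP}. It is stated in \cite{P26} that symmetry fixes these amplitudes up to a factor for each number of legs. What the construction shows, though, is that the traces are invariant, and we know of no proof that there are no other invariants. The uniqueness results in AdS space rely on the axioms of conformal field theory \cite{MZ} or on the cohomology of the AdS algebras \cite{ShS,GSS}, and do not address distributions in flat space.

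A second question raised in \cite{P22} is whether the traces can be made parity invariant, possibly with the help of a different higher-spin algebra. Two particular attempts are known to fail. The sum of the three-point trace and its conjugate is invariant under neither of the two chiral algebras \cite{P22}, and the sum of the two Lie brackets violates the Jacobi identity \cite{P26}. The obstructions found in the light-cone gauge \cite{Metsaev,P17} assume locality, so they do not settle the matter. An extension of the Coleman-Mandula theorem to distributional amplitudes was put forward as a goal in \cite{P26}.

Here we address both questions without assuming analyticity, locality or any ansatz for the solutions of the Ward identities. First, we find all distributions invariant under the chiral higher-spin algebra, with or without $U(N)$ colour. The connected Poincar\'e-invariant ones are exactly the traces of \cite{P22}, while the disconnected ones contain arbitrary functions. Without colour, Poincar\'e invariance and a single spin-three Ward identity already lead to this conclusion. Second, we show that chiral higher-spin symmetry together with parity leaves only products of two-point functions. Third, we determine all linear symmetries of a colour-free three-point amplitude which contains the chiral amplitude and its mirror image. They form the Poincar\'e algebra. Thus no higher-spin algebra acting linearly on the same fields preserves a parity-invariant completion, whatever its higher-point amplitudes may be.

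Section \ref{sec:2} fixes the setting. In section \ref{sec:3} we reduce the Ward identities to finitely many systems of first-order equations, which are solved in section \ref{sec:4}. Section \ref{sec:5} discusses properties of the solutions, including their relation to tree amplitudes. The two results on parity are derived in sections \ref{sec:6} and \ref{sec:7}, and section \ref{sec:8} contains our conclusions. Three technical arguments are given in the appendices.

\section{Preliminaries and conventions}
\label{sec:2}

The delta functions of \cite{P22} have a literal meaning in split signature, where $\lambda$ and $\lb$ are independent real two-component spinors. We work in this signature, except for one argument in section \ref{sec:5}. The momentum is $-\lambda\lb$. It is required to be non-zero, so spinors take values in
\begin{equation}
\Omega=(\mathbb R^2\setminus 0)\times(\mathbb R^2\setminus 0).
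\end{equation}
We write $[ab]=a^1b^2-a^2b^1$ and $[ij]=[\lb_i\lb_j]$, and similarly $\langle ij\rangle$ for undotted spinors.

All helicities are collected in a field $\Phi(\lambda,\lb)$. This is a smooth compactly supported function on $\Omega$ with values in the complex matrices ${\rm Mat}_N$. The colour-free case is $N=1$. Fields are bosonic, that is invariant under the \emph{flip} $(\lambda,\lb)\to(-\lambda,-\lb)$. Translations act by multiplication by $\lambda\lb$, and the Lorentz generators $J$ and $\bar J$ act as $sl(2)$ on $\lambda$ and on $\lb$.

The associative product of \cite{P22} is
\begin{equation}
(\Phi_1\ltimes\Phi_2)(\lambda,\lb)=\int d^2\lb_1d^2\lb_2\, e^{\ell[12]}\,\delta^2(\lb_1+\lb_2-\lb)\,\Phi_1(\lambda,\lb_1)\Phi_2(\lambda,\lb_2),
\end{equation}
where $\ell$ can be any non-zero complex number. We will need the trace at fixed $\lambda$,
\begin{equation}
\label{T}
T_\lambda(\Phi_1,\dots,\Phi_r)=\int\prod_{i=1}^r d^2\lb_i\;e^{\ell Q}\,\delta^2\Big(\sum_{i=1}^r\lb_i\Big)\tr\big(\Phi_1(\lambda,\lb_1)\cdots\Phi_r(\lambda,\lb_r)\big),
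\end{equation}
where $Q=\sum_{1\le i<j\le r}[ij]$. It equals $\tr(\Phi_1\ltimes\dots\ltimes\Phi_r)$ at $\lb=0$, it is cyclic, and it is even in $\lambda$. The invariant traces of \cite{P22} are
\begin{equation}
\label{G}
G_n(\Phi_1,\dots,\Phi_n)=\int d^2\lambda\;T_\lambda(\Phi_1,\dots,\Phi_n).
\end{equation}

Next, we describe the symmetry. For a constant spinor $a$, let $y_a=(a\cdot\partial)\delta^2(\lb)$, where $\partial=\partial/\partial\lb$. Multiplication by $y_a$ with respect to $\ltimes$ gives
\begin{equation}
\label{LR}
y_a\Phi=\big(a\cdot\partial-\ell[a\lb]\big)\Phi,\qquad \Phi y_a=\big(a\cdot\partial+\ell[a\lb]\big)\Phi .
\end{equation}
These two actions commute, and the $y_a$ generate the Weyl algebra $W$ with $y_ay_b-y_by_a=2\ell[ab]$. Functions on $\Omega$ with values in ${\rm Mat}_N$ thus form a bimodule over
\begin{equation}
B=\mathbb C[\lambda]\otimes W\otimes{\rm Mat}_N .
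\end{equation}
The chiral higher-spin algebra $\hs$ is the part of $B$ which is even under $(\lambda,y)\to(-\lambda,-y)$. It acts by $\delta_\xi\Phi=\Phi\xi-\xi\Phi$. The parameters $\lambda^\alpha y_a$ and $y_a^2$ generate translations and $\bar J$, while $J$ has to be imposed separately. The parameter $y_a^4$ gives a spin-three transformation,
\begin{equation}
\label{spin3}
\delta_{y_a^4}\Phi=8\ell\Big([a\lb]\,(a\cdot\partial)^3+\ell^2[a\lb]^3\,a\cdot\partial\Big)\Phi .
\end{equation}

By an $n$-point \emph{amplitude} we mean any distribution $A$ on $\Omega^n$, with values in the dual of ${\rm Mat}_N^{\otimes n}$, which is invariant under the flip of each leg. A kernel without this invariance stands for its average over flips. The Ward identities read
\begin{equation}
\label{Ward}
\sum_{i=1}^nA(\Phi_1,\dots,\delta_\xi\Phi_i,\dots,\Phi_n)=0,\qquad \xi\in\hs .
\end{equation}
They are differential equations, so they make sense on any open subset of $\Omega^n$. For $N=1$ all of them follow from Poincar\'e invariance and invariance under (\ref{spin3}) for one $a\ne0$, see appendix \ref{app:gen}.

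Finally, a configuration is \emph{exceptional} if the momenta of a proper non-empty subset of legs add up to zero. A \emph{connected amplitude} is an amplitude defined on the open set of non-exceptional configurations.

\section{Decomposition of the Ward identities}
\label{sec:3}

The identities (\ref{Ward}) have arbitrarily high order. In this section we show that their solutions split into pieces which obey first-order equations.

Let $\mathcal A=B^{\otimes n}$, and let $b^{(i)}$ denote $b\in B$ placed in the $i$-th factor. Distributions on an open set $U\subset\Omega^n$ form an $\mathcal A$-bimodule by the rule $(bAc)(\Phi)=A(c\,\Phi\, b)$, where $\Phi$ is a test function of all $n$ legs. In particular, (\ref{LR}) gives
\begin{equation}
\label{LRA}
y_a^{(i)}A=\big(-a\cdot\partial_i+\ell[a\lb_i]\big)A,\qquad A\,y_a^{(i)}=\big(-a\cdot\partial_i-\ell[a\lb_i]\big)A .
\end{equation}
In this notation the Ward identities become
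\begin{equation}
\Delta(\xi)A=A\,\Delta(\xi),\qquad \Delta(\xi)=\sum_{i=1}^n\xi^{(i)} .
\end{equation}
Elements of $\mathcal A$ that commute with $A$ form an associative algebra. So $A$ also commutes with all products of the $\Delta(\xi)$.

To identify these products, consider the group $\Gamma$ of signed permutations $g=(\sigma,\epsilon)$, with $\sigma\in S_n$ and $\epsilon_i=\pm1$. It acts on $\mathcal A$ by the automorphisms
\begin{equation}
g(\lambda^{(i)})=\epsilon_i\lambda^{(\sigma(i))},\qquad g(y_a^{(i)})=\epsilon_iy_a^{(\sigma(i))},\qquad g(M^{(i)})=M^{(\sigma(i))},
\end{equation}
where $M\in{\rm Mat}_N$. The invariant subalgebra $\mathcal A^\Gamma$ consists of the symmetric tensors in $\hs^{\otimes n}$. It is spanned by the sums $S(\xi_1,\dots,\xi_k)=\sum\xi_1^{(i_1)}\cdots\xi_k^{(i_k)}$ over pairwise distinct $i_1,\dots,i_k$. Since
\begin{equation}
S(\xi_0,\xi_1,\dots,\xi_k)=\Delta(\xi_0)S(\xi_1,\dots,\xi_k)-\sum_{j=1}^kS(\xi_1,\dots,\xi_0\xi_j,\dots,\xi_k),
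\end{equation}
induction on $k$ shows that the $\Delta(\xi)$ generate $\mathcal A^\Gamma$. Therefore (\ref{Ward}) is equivalent to
\begin{equation}
\label{comm}
bA=Ab\qquad\text{for all } b\in\mathcal A^\Gamma .
\end{equation}

We now use a standard fact from the Galois theory of simple rings, see \cite{Montgomery}. There are finitely many elements $X_k,Y_k\in W^{\otimes n}$ such that
\begin{equation}
\label{Galois}
\sum_kX_k\,g(Y_k)=\delta_{g,1}\qquad\text{for all } g\in\Gamma .
\end{equation}
A short proof, which requires $\ell\neq0$, is included in appendix \ref{app:gal}. Put $\tau(b)=\sum_gg(b)\in\mathcal A^\Gamma$. Then for every $b\in\mathcal A$
\begin{equation}
\label{dual}
\sum_kX_k\,\tau(Y_kb)=b,\qquad \sum_k\tau(bX_k)\,Y_k=\sum_gg(b)\,g\Big(\sum_kX_k\,g^{-1}(Y_k)\Big)=b .
\end{equation}

Given a solution of (\ref{comm}), we define its components by
\begin{equation}
\label{proj}
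A_g=\sum_kX_k\,A\,g(Y_k).
\end{equation}
They add up to $A$, because
\begin{equation}
\sum_gA_g=\sum_kX_kA\,\tau(Y_k)=\sum_kX_k\,\tau(Y_k)A=A .
\end{equation}
Now take any $b\in\mathcal A$. We expand $bX_k$ by the first identity in (\ref{dual}), move the invariant factor through $A$, and use the second identity:
\begin{equation}
\begin{split}
bA_g&=\sum_{k,l}X_l\,\tau(Y_lbX_k)\,A\,g(Y_k)=\sum_lX_l\,A\;g\Big(\sum_k\tau(Y_lbX_k)Y_k\Big)\\
&=\sum_lX_l\,A\,g(Y_lb).
\end{split}
\end{equation}
Hence
\begin{equation}
\label{tw}
bA_g=A_g\,g(b)\qquad\text{for all } b\in\mathcal A .
\end{equation}

Conversely, any solution of (\ref{tw}) satisfies (\ref{comm}). Moreover, if $A'$ satisfies (\ref{tw}) with $g$ replaced by $h$, then
\begin{equation}
\sum_kX_kA'g(Y_k)=A'\,h\Big(\sum_kX_k\,h^{-1}g(Y_k)\Big)=\delta_{g,h}A' .
\end{equation}
We conclude that \emph{the solutions of the Ward identities are exactly the sums $A=\sum_gA_g$ of solutions of (\ref{tw}), and this decomposition is unique.}

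The maps (\ref{proj}) are differential operators in the $\lb_i$ whose coefficients do not depend on the $\lambda_i$. So they commute with $J$, and
\begin{equation}
\label{supp}
\supp A_g\subset\supp A .
\end{equation}
Note also that the decomposition used only the bimodule structure. It therefore holds for any class of generalised functions of real or complex spinors on which (\ref{LRA}) acts.

\section{General invariant amplitudes}
\label{sec:4}

It is enough to impose (\ref{tw}) on the generators of $\mathcal A$. For matrices it gives $A_g(\Phi M^{(i)})=A_g(M^{(\sigma(i))}\Phi)$. By Schur's lemma, the column index of the $i$-th field is then contracted with the row index of the $\sigma(i)$-th one. The colour dependence of $A_g$ is thus the product of matrix traces along the cycles of $\sigma$, and we will suppress it. The remaining generators give
\begin{align}
\label{eq1}
\big(\lambda_i-\epsilon_i\lambda_{\sigma(i)}\big)A_g&=0,\\
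\label{eq2}
\Big(a\cdot\partial_i-\epsilon_i\,a\cdot\partial_{\sigma(i)}-\ell[a\lb_i]-\ell\epsilon_i[a\lb_{\sigma(i)}]\Big)A_g&=0 .
\end{align}
Different cycles of $\sigma$ involve different variables.

We first dispose of the signs. If the product of the $\epsilon_i$ along a cycle is $-1$, then (\ref{eq1}) gives $\lambda_iA_g=-\lambda_iA_g$. Since $\lambda_i\ne0$, such components vanish. Any other $g$ is conjugate to $(\sigma,+)$ by sign changes. The flip of a leg maps solutions of (\ref{tw}) to solutions for the element conjugated by the corresponding sign change. By uniqueness of the decomposition, flips therefore permute the components of an amplitude. On bosonic fields all remaining components with the same $\sigma$ then contribute equally, and it suffices to find $A_\sigma\equiv A_{(\sigma,+)}$.

Consider one cycle $C$ of $\sigma$, and label it $(1\,2\dots r)$. Adding up the $r$ equations (\ref{eq2}), we find
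\begin{equation}
\label{sum}
(\lb_1+\dots+\lb_r)A_\sigma=0 .
\end{equation}
For $r=1$ this means that $A_\sigma=0$ on $\Omega^n$. For $r\ge2$ we can use (\ref{sum}) in place of the equation with $i=r$. The function $Q$ of (\ref{T}) satisfies
\begin{equation}
a\cdot(\partial_i-\partial_{i+1})Q=[a\lb_i]+[a\lb_{i+1}],\qquad i<r,
\end{equation}
so the other equations become
\begin{equation}
\label{const}
(\partial_i-\partial_{i+1})\big(e^{-\ell Q}A_\sigma\big)=0,\qquad i<r .
\end{equation}
These vector fields span all directions along which $\lb_1+\dots+\lb_r$ is constant. Equations (\ref{eq1}) and (\ref{sum}) say that $A_\sigma$ is annihilated by the coordinates $\lambda_i-\lambda_1$ and $\lb_1+\dots+\lb_r$. It is thus proportional to their delta functions, with no derivatives on them. Treating all cycles $C_1,\dots,C_k$ in this way, we obtain the general local solution
\begin{equation}
\label{local}
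A_\sigma=c(\lambda_{C_1},\dots,\lambda_{C_k})\prod_{j=1}^kK_{C_j},\qquad
K_{(1\dots r)}=e^{\ell Q}\,\delta^2\Big(\sum_{i=1}^r\lb_i\Big)\prod_{i=2}^r\delta^2(\lambda_i-\lambda_1).
\end{equation}
Here $\lambda_C$ is the common value of $\lambda$ on the cycle $C$, and $c$ is an arbitrary distribution. The $K_C$ are $J$-invariant, so $A_\sigma$ is $J$-invariant if and only if $c$ is.

Let us now pass to global solutions. On $\Omega^n$, at fixed $\lambda_C$, the $\lb_i$ range over a vector space from which the subspaces $\lb_i=0$ are removed. These have codimension two, so what remains is connected. Hence $c$ is a single distribution on $(\mathbb R^2\setminus0)^k$. The flip of a whole cycle preserves $A_\sigma$, so $c$ is even in each argument. Comparing with (\ref{T}), we arrive at
\begin{equation}
\label{general}
A(\Phi_1,\dots,\Phi_n)=\sum_\sigma\int\prod_{j=1}^kd^2\lambda_{C_j}\;c_\sigma(\lambda_{C_1},\dots,\lambda_{C_k})\prod_{j=1}^kT_{\lambda_{C_j}}(\Phi_{C_j}).
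\end{equation}
The sum runs over permutations without fixed points, and $\Phi_C$ lists the fields of $C$ in their cyclic order.

Each factor $K_C$ conserves momentum by itself. At non-exceptional configurations, therefore, only the $(n-1)!$ permutations with a single cycle survive. They are supported on
\begin{equation}
\mathcal H=\{\lambda_1=\dots=\lambda_n,\quad \lb_1+\dots+\lb_n=0\}.
\end{equation}
Now $c$ depends on one non-zero spinor. The $sl(2)$ vector fields are divergence-free and span the tangent space at every $\lambda\ne0$, so $J$-invariance makes $c$ locally constant. The exceptional points of $\mathcal H$ lie on the subspaces $\sum_{i\in I}\lb_i=0$, again of codimension two. Thus the non-exceptional part of $\mathcal H$ is connected. Finally, permutations of legs act transitively on the $n$-cycles. We have proved the following.

\begin{theorem}
\label{th1}
Let $\ell\neq0$, $N\ge1$ and $n\ge2$.
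\begin{itemize}
\item[(a)] An amplitude on $\Omega^n$ satisfies the Ward identities (\ref{Ward}) if and only if it has the form (\ref{general}). The distributions $c_\sigma$, even in each argument, are unique. The amplitude is Poincar\'e invariant if and only if all $c_\sigma$ are $sl(2)$-invariant.
\item[(b)] Let $U$ be a flip-invariant open set of non-exceptional configurations. The Poincar\'e-invariant solutions on $U$ are exactly the combinations of the $(n-1)!$ cyclic orderings of $G_n$ with coefficients that are locally constant on $\mathcal H\cap U$.
\item[(c)] Connected Poincar\'e-invariant solutions form a space of dimension $(n-1)!$, with the cyclic orderings of $G_n$ as a basis. The Bose-symmetric ones are the multiples of the symmetrised trace.
\end{itemize}
For $N=1$ and Poincar\'e-invariant amplitudes, it suffices to impose the Ward identity of (\ref{spin3}) for one $a\neq0$.
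\end{theorem}

\section{Properties}
\label{sec:5}

To start, we note that the restriction to connected amplitudes in Theorem \ref{th1}(c) is essential. For any even continuous function $f$, the four-point amplitude
\begin{equation}
\int d^2\lambda\, d^2\lambda'\,f\big(\langle\lambda\lambda'\rangle\big)\,T_\lambda(\Phi_1,\Phi_2)\,T_{\lambda'}(\Phi_3,\Phi_4)
\end{equation}
is invariant under both $\hs$ and the Poincar\'e algebra. This freedom arises because polynomials in $\lambda$ are central in $B$.

Next, one may ask whether some other invariants survive for real momenta in Lorentzian signature. In this case $\lambda\in\mathbb C^2\setminus0$ and $\lb=\eta\lambda^*$, where $\eta=\pm1$ is the sign of the energy, and $\partial=\eta\,\partial/\partial\lambda^*$. The bimodule relations are unchanged, so section \ref{sec:3} applies, and so do (\ref{eq1})--(\ref{const}). As before, cycles of length one are excluded.

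Suppose that $\sigma$ has a cycle of length $r\ge3$, and fix the signs of all energies. Two legs $i$, $j$ of this cycle have $\eta_i=\eta_j$. By (\ref{eq1}), the function $w=\lb_i^1-\lb_j^1$ vanishes on the support of $A'=e^{-\ell Q}A_\sigma$. A distribution has finite order locally, so locally $w^mA'=0$ for some $m$. By (\ref{const}), the operator $\partial/\partial\lb_i^1-\partial/\partial\lb_j^1$ annihilates $A'$. Applying it to $w^mA'=0$, we get $2m\,w^{m-1}A'=0$, and after $m$ steps $A'=0$. So only cycles of length two remain, and \emph{for real Lorentzian momenta every solution of the Ward identities is supported on configurations in which the momenta cancel in pairs.} In particular, there are no connected solutions with $n\ge3$.

Returning to split signature, we can check Theorem \ref{th1} directly at three points. Write $\lb_i=(s_i,t_i)$, so that $x\equiv[12]=s_1t_2-t_1s_2$, and put $s=\sum s_i$, $t=\sum t_i$. We apply (\ref{spin3}) with $a=(1,0)$ to a kernel $F(x)\delta(s)\delta(t)$, omitting the delta functions of the $\lambda_i$. On such a kernel
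\begin{equation}
\partial_{s_1}=\partial_s+t_2\partial_x,\qquad \partial_{s_2}=\partial_s-t_1\partial_x,\qquad \partial_{s_3}=\partial_s .
\end{equation}
Using $\sum t_i^3=3t_1t_2t_3$ at $t=0$, we find
\begin{equation}
\label{check}
\sum_{i=1}^3\big(t_i\partial_{s_i}^3+\ell^2t_i^3\partial_{s_i}\big)F(x)\delta(s)\delta(t)
=t_1t_2\Big((t_2^2-t_1^2)\partial_x-3t_3\partial_s\Big)\big(F''-\ell^2F\big)\delta(s)\delta(t).
\end{equation}
The Ward identity thus reduces to $F''=\ell^2F$. Its two solutions $e^{\pm\ell x}$ are the two cyclic orderings of $G_3$.

This allows us to compare the traces with tree amplitudes. The helicity sum obtained in section 4 of \cite{P22} is proportional to
\begin{equation}
[12]^3e^{\ell[12]}\,\delta([12]-[23])\,\delta([12]-[31])\,\delta^4\Big(\sum_i\lambda_i\lb_i\Big).
\end{equation}
For real spinors with $[12]\neq0$, the first two delta functions give $\delta^2(\sum\lb_i)/|[12]|$. The last one then gives $\delta^2(\lambda_1-\lambda_3)\delta^2(\lambda_2-\lambda_3)/[12]^2$. The result is $\sg([12])K_{(123)}$. Phase factors in such Jacobians were set aside in \cite{P22}, and this sign is the one that appears in the three-point amplitudes of \cite{GLSSW,SS}. After Bose symmetrisation at $N=1$ we thus have two related kernels,
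\begin{equation}
\label{twoF}
F(x)=\cosh\ell x\quad\text{for the trace},\qquad F(x)=\sg(x)\sinh\ell x\quad\text{with the sign kept}.
\end{equation}
For the second one $F''-\ell^2F=2\ell\,\delta(x)$. By (\ref{check}), it violates the spin-three Ward identity precisely at collinear momenta. Sign factors are known to break conformal symmetry in a similar way \cite{MS}.

At higher points, the tree amplitudes of \cite{SS} are expressed through those of self-dual Yang-Mills theory, which are piecewise constant \cite{GLSSW}. Theorem \ref{th1}(b) applies to any expression in which such functions multiply the traces. At non-exceptional momenta, it satisfies the Ward identities inside the chambers and violates them on every wall across which a coefficient jumps. Conversely, a Poincar\'e-invariant amplitude that satisfies them inside the chambers must have this form there.

\section{Parity-invariant amplitudes}
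\label{sec:6}

Parity acts by $\Phi(\lambda,\lb)\to\Phi(\lb,\lambda)$. It maps $\hs$ to the anti-chiral algebra, in which the two spinors exchange roles. A parity-invariant solution of (\ref{Ward}) therefore satisfies the Ward identities of both algebras. We now find all common solutions on $\Omega^n$. The two algebras may have different non-zero values of $\ell$.

By the mirror image of Theorem \ref{th1}(a), the support of an anti-chiral solution is contained in
\begin{equation}
Z=\{\text{for every } i \text{ there is } j\neq i \text{ with } \lb_i=\pm\lb_j\}.
\end{equation}
By (\ref{supp}), the same is true for each of its chiral components $A_\sigma$. On the other hand, (\ref{local}) shows that the support of $A_\sigma$ is the product of $\supp c_\sigma$ and the space of non-zero $\lb_i$ that add up to zero in each cycle. If the leg $i$ belongs to a cycle of length at least three, each condition $\lb_i=\pm\lb_j$ singles out a proper subspace of this space. Finitely many proper subspaces cannot cover it, so $c_\sigma=0$. Thus the chiral expansion of $A$ contains only pairings of legs. By symmetry, so does the anti-chiral one.

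Fix a pairing $\sigma$. Consider the open set on which $\lb_i\neq\lb_j$ for the pairs of $\sigma$, and $\lb_i\neq\pm\lb_j$ for all other $i\ne j$. On this set each of the two expansions reduces to a single term. Since $Q=0$ on the support of a cycle of length two, their equality reads
\begin{equation}
\big(c_\sigma(\lambda)-\bar c_\sigma(\lb)\big)\prod_{(ij)\in\sigma}\delta^2(\lambda_i-\lambda_j)\,\delta^2(\lb_i+\lb_j)=0 .
\end{equation}
Here $c_\sigma$ depends only on undotted spinors, which are unrestricted, and $\bar c_\sigma$ depends only on dotted ones. Hence $c_\sigma$ is constant. Conversely, $G_2$ is the same for both chiralities, so its products are invariant under both algebras. This gives the following result.

\begin{theorem}
\label{th2}
For any $N$ and $n$, the amplitudes on $\Omega^n$ that are invariant under both the chiral and the anti-chiral higher-spin algebras are exactly the linear combinations, with constant coefficients, of the products $\prod_{(ij)}G_2(\Phi_i,\Phi_j)$ over pairings of legs. These are also exactly the parity-invariant solutions of (\ref{Ward}).
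\end{theorem}

For connected amplitudes the conclusion does not depend on how parity acts on helicities or colour. By Theorem \ref{th1}(c) and (\ref{supp}), a non-zero connected Poincar\'e-invariant solution with $n\ge3$ has points with $[12]\neq0$ in its support. Their mirror images have $\langle12\rangle\neq0$, and no solution is supported there.

\section{Symmetries of parity-invariant completions}
\label{sec:7}

Theorem \ref{th2} leaves open the possibility, suggested in \cite{P22}, that a completion is governed by another higher-spin algebra. We will now exclude this in the colour-free case, using only the three-point amplitude.

For non-collinear momenta, three-point kinematics consists of the branches $\langle ij\rangle=0$ and $[ij]=0$. A parity-invariant completion has the chiral amplitude on the first branch and its mirror image on the second. More generally, we consider
\begin{equation}
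\label{A3}
\begin{split}
A_3={}&F([12])\,\delta^2(\lb_1+\lb_2+\lb_3)\,\delta^2(\lambda_1-\lambda_3)\,\delta^2(\lambda_2-\lambda_3)\\
&+\bar F(\langle12\rangle)\,\delta^2(\lambda_1+\lambda_2+\lambda_3)\,\delta^2(\lb_1-\lb_3)\,\delta^2(\lb_2-\lb_3).
\end{split}
\end{equation}
We assume that $F$ is even, as required by Bose symmetry, that it is analytic for $x>0$, and that
\begin{equation}
\label{hyp}
xF'(x)=P(x)F(x)\quad\text{on } x>0 \text{ does not hold for any polynomial } P .
\end{equation}
The same is assumed of $\bar F$. Both functions in (\ref{twoF}) qualify, since $\ell x\tanh\ell x$ and $\ell x\coth\ell x$ are not polynomials. The sign discussed in section \ref{sec:5} will therefore play no role.

By a \emph{linear symmetry} we mean any linear map $D$ from fields to smooth bosonic functions on $\Omega$ such that
\begin{equation}
\label{WD}
A_3(D\Phi_1,\Phi_2,\Phi_3)+A_3(\Phi_1,D\Phi_2,\Phi_3)+A_3(\Phi_1,\Phi_2,D\Phi_3)=0
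\end{equation}
whenever no momentum in the support of one $\Phi_i$ is collinear with a momentum in the support of another. For such fields each term is an integral of a smooth function over a compact set. Nothing is required at collinear momenta, so we allow both anomalies and extra terms in $A_3$ supported there. We do not assume that $D$ is local or continuous. The outline of the argument is that of Coleman and Mandula \cite{CM}: we show that $D$ is a differential operator and then bound its order. The half-collinear delta functions replace their assumptions on two-particle scattering.

We call $(\lambda;\lb_1,\lb_2,\lb_3)$ a \emph{regular configuration} if $\lambda\ne0$, $\sum\lb_i=0$, $[12]\neq0$ and $F([12])\neq0$. Regular configurations are dense among those with $\sum\lb_i=0$, and every point of $\Omega$ is a leg of one of them. A field is \emph{concentrated at} $\omega\in\Omega$ if it is supported in a small neighbourhood of $\pm\omega$. If $\Phi_1$ and $\Phi_2$ are concentrated at the first two legs of a regular configuration, the second line of (\ref{A3}) drops out, and
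\begin{equation}
\label{E}
A_3(\Phi_1,\Phi_2,\Psi)=\int d^2\lambda\, d^2\lb_1d^2\lb_2\,F([12])\,\Phi_1(\lambda,\lb_1)\,\Phi_2(\lambda,\lb_2)\,\Psi(\lambda,-\lb_1-\lb_2).
\end{equation}
This form is non-degenerate: if it vanishes for all such $\Phi_1$ and $\Phi_2$, then $\Psi$ vanishes near the third leg. Each argument based on (\ref{E}) has a mirror version based on $\bar F$.

In appendix \ref{app:loc} we deduce from this that $\supp D\Phi\subset\supp\Phi$. By Peetre's theorem \cite{Peetre}, a linear map from test functions to smooth functions with this property is a differential operator with smooth coefficients, of finite order near each point. We apply this theorem on the quotient of $\Omega$ by the flip.

To bound the order, take fields concentrated at the legs of a regular configuration. Let $m$ be the highest order in $\partial/\partial\lambda$ of the germs of $D$ at these three points. Let $D_m(k)$ be the part of $D$ of this order, with $\partial/\partial\lambda$ replaced by $k$. Near the $i$-th leg we multiply $\Phi_i$ by $e^{i\rho\,k_i\cdot\lambda}$, with $k_1+k_2+k_3=0$, and extend the result by the flip. The phases cancel in (\ref{E}), so (\ref{WD}) is a polynomial in $\rho$. The coefficient of $\rho^m$ gives
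\begin{equation}
\pi_1(k_1)+\pi_2(k_2)+\pi_3(-k_1-k_2)=0,
\end{equation}
where $\pi_3(k)=A_3(\Phi_1,\Phi_2,D_m(k)\Phi_3)$, and similarly for $\pi_1$ and $\pi_2$. These are homogeneous polynomials of degree $m$. Differentiating once in $k_1$ and once in $k_2$, we see that all second derivatives of $\pi_3$ vanish. The same holds for $\pi_1$ and $\pi_2$. If $m\ge2$, all $\pi_i$ are zero, and by non-degeneracy $D_m$ vanishes near all three legs. This contradicts the definition of $m$. So $D$ has order at most one in $\partial/\partial\lambda$ and, by the mirror argument, in $\partial/\partial\lb$:
\begin{equation}
\label{Dform}
D=\kappa^{\alpha\dot\alpha}\frac{\partial^2}{\partial\lambda^\alpha\partial\lb^{\dot\alpha}}+v^\alpha\frac{\partial}{\partial\lambda^\alpha}+w^{\dot\alpha}\frac{\partial}{\partial\lb^{\dot\alpha}}+f .
\end{equation}

It remains to find the four coefficient functions. Let $d(\lambda,\lb;k,\bar k)$ be the principal symbol of $D$. We repeat the previous step with the phases $\exp i\rho(k_i\cdot\lambda+\bar k\cdot\lb)$, which also cancel in (\ref{E}). The leading power of $\rho$ gives
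\begin{equation}
\label{symbol}
\sum_{i=1}^3d(\lambda,\lb_i;k_i,\bar k)=0\qquad\text{for}\qquad\sum_i\lb_i=0,\quad\sum_ik_i=0 .
\end{equation}
By continuity this holds for all non-zero $\lb_i$ with zero sum. We will use the fact that a smooth function with $h(\lb_1)+h(\lb_2)+h(\lb_3)=0$ on such triples is linear. Indeed, differentiation shows that its gradient is constant, and the constant term must then vanish.

If $D$ has order zero, (\ref{symbol}) and its mirror version say that $f$ is linear in $\lb$ and in $\lambda$. So $D$ is a translation.

If $D$ has order one, (\ref{symbol}) says that $v$ is independent of $\lb$ and that $w$ is linear in $\lb$. The mirror version says that $w$ is independent of $\lambda$ and that $v$ is linear in $\lambda$. After subtracting a Lorentz generator we are left with
\begin{equation}
D=\mu\,\lambda\cdot\frac{\partial}{\partial\lambda}+\nu\,\lb\cdot\frac{\partial}{\partial\lb}+f,
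\end{equation}
where $\mu$ and $\nu$ are constants. We substitute this into (\ref{WD}) and integrate by parts in (\ref{E}). This gives
\begin{equation}
\sum_{i=1}^3f(\lambda,\lb_i)=2\mu+4\nu+2\nu\,\frac{xF'(x)}{F(x)},\qquad x=[12],\quad \lb_3=-\lb_1-\lb_2 .
\end{equation}
With $\lb_i=(s_i,t_i)$, the operator $\partial_{s_1}\partial_{s_2}(\partial_{s_1}-\partial_{s_2})$ annihilates the left-hand side. Therefore
\begin{equation}
\nu\,t_1t_2(t_1+t_2)\,\big(xF'/F\big)'''=0 .
\end{equation}
By analyticity and (\ref{hyp}), $\nu=0$. The mirror argument gives $\mu=0$. What remains has order zero, so $D$ is a Poincar\'e generator.

Finally, suppose that $D$ has order two. Then (\ref{symbol}) and its mirror version show that $\kappa$ is constant. Differential operators satisfying (\ref{WD}) form a Lie algebra, because they do not enlarge supports. So the commutator of $D$ with a translation $b_{\alpha\dot\alpha}\lambda^\alpha\lb^{\dot\alpha}$ is a symmetry of order at most one. Its first-order part is
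\begin{equation}
\kappa^{\alpha\dot\alpha}\Big(b_{\beta\dot\alpha}\lambda^\beta\frac{\partial}{\partial\lambda^\alpha}+b_{\alpha\dot\beta}\lb^{\dot\beta}\frac{\partial}{\partial\lb^{\dot\alpha}}\Big),
\end{equation}
for which $2\mu=2\nu=\kappa^{\alpha\dot\alpha}b_{\alpha\dot\alpha}$. This must vanish for all $b$, so $\kappa=0$, a contradiction. Since Poincar\'e generators do satisfy (\ref{WD}), we have obtained the following.

\begin{theorem}
\label{th3}
Let $N=1$, and let $F$ and $\bar F$ be even, analytic for $x>0$ and subject to (\ref{hyp}). Then the linear symmetries of the amplitude (\ref{A3}) are exactly the complex linear combinations of Poincar\'e generators. This applies, in particular, to the parity-invariant completion of either chiral amplitude in (\ref{twoF}).
\end{theorem}

As a by-product we can answer a question left in section 7 of \cite{P22}, namely which anti-chiral transformations preserve the chiral trace $G_3$. For $N=1$, any such transformation with a polynomial parameter preserves the Bose-symmetrised sum of the two traces. By Theorem \ref{th3} it belongs to the Poincar\'e algebra. The translations and $J$ found in \cite{P22} are therefore the only ones.

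\section{Conclusion}
\label{sec:8}

We have solved the Ward identities of the flat space chiral higher-spin algebra in the class of all distributions on non-zero momenta. The traces of \cite{P22} exhaust the connected Poincar\'e-invariant solutions. Neither form factors nor derivatives of delta functions can be added to them, and they have no counterpart for real Lorentzian momenta. The key step was that Ward identities of an associative algebra can be multiplied, after which the solutions split according to signed permutations of legs.

We have also shown that a parity-invariant version of these amplitudes does not exist in either of two senses. If the chiral algebra is kept, only products of two-point functions remain. If the colour-free chiral cubic amplitude is kept and its mirror image is added, only Poincar\'e symmetry remains. Neither statement depends on the existence or locality of an action.

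These results have definite limits. Theorem \ref{th3} concerns linear transformations of a single colour-free tower of fields in split signature. It does not cover extended spectra, nor theories without half-collinear cubic amplitudes, such as might be based on the collinear algebras of \cite{P26}. We have not treated the contraction $\ell\to0$, where (\ref{Galois}) fails, or the truncation to even spins.

Finally, the linear Ward identities do not relate different multiplicities, so they cannot fix the relative coefficients of the traces. They also fail on the walls where the sign factors of tree amplitudes jump. For conformal symmetry, collinear anomalies are compensated by terms that change the number of legs \cite{BBGLM}. It would be interesting to see whether the same happens for the chiral higher-spin algebra, with (\ref{check}) as the first correction.

\appendix

\section{Generators of the higher-spin algebra}
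\label{app:gen}

Let $N=1$. The parameters $\xi$ for which a given amplitude satisfies (\ref{Ward}) form a Lie subalgebra $\mathfrak k$ of $\hs$. We show that $\mathfrak k=\hs$ if $\mathfrak k$ contains the translations, $\bar J$ and one element $y_a^4\neq0$.

Let $W_k$ be the span of all $y_a^k$. Then $W=\bigoplus_kW_k$. Under commutators with $W_2\simeq sl(2)$, the $W_k$ are irreducible and pairwise inequivalent. So $\mathfrak k\cap W$ is a sum of some of the $W_k$, and it contains $W_0$, $W_2$ and $W_4$. For $[ab]\neq0$ and $k\geq1$, the commutator of $y_a^4$ and $y_b^{2k}$ has the non-zero leading term $16k\ell[ab]\,y_a^3y_b^{2k-1}$ of degree $2k+2$. By induction, $\mathfrak k$ contains all $W_{2k}$.

Next, for any polynomial $f(\lambda)$,
\begin{equation}
\big[\lambda^\alpha y_b,\;f(\lambda)\,y_a^{k+1}\big]=2\ell(k+1)[ba]\,\lambda^\alpha f(\lambda)\,y_a^k .
\end{equation}
Induction on the degree of $f$ shows that $\mathfrak k$ contains $f(\lambda)W_k$ for all homogeneous $f$ with $\deg f+k$ even. These elements span $\hs$.

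\section{Dual bases in the Weyl algebra}
\label{app:gal}

Here we prove (\ref{Galois}). For $\ell\neq0$ the algebra $R=W^{\otimes n}$ is a Weyl algebra, and hence it is simple. For $g\in\Gamma$, let $R_g$ be $R$ with the bimodule structure $X\cdot z\cdot Y=Xz\,g(Y)$. Its sub-bimodules are the two-sided ideals of $R$, so $R_g$ is irreducible.

Suppose that there is an isomorphism $R_g\to R_h$, and let $z\neq0$ be the image of $1$. In $R_g$ we have $g(Y)\cdot1=1\cdot Y$, so $g(Y)z=z\,h(Y)$ for all $Y$. Take $Y$ linear in the generators and compare the terms of highest degree. These multiply as commuting polynomials, so $g(Y)=h(Y)$. Since $\Gamma$ acts faithfully on the generators, $g=h$.

Thus $\bigoplus_gR_g$ is a sum of pairwise inequivalent irreducible bimodules, and each of its sub-bimodules is a sum of some of the $R_g$. The one generated by $(1,\dots,1)$ has a non-zero projection to every summand, so it is the whole sum. In particular, it contains the element with components $\delta_{g,1}$. This is (\ref{Galois}).

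\section{Locality of symmetries}
\label{app:loc}

Let $D$ satisfy (\ref{WD}). Take two points $\omega=(\lambda,\lb)$ and $\omega'=(\lambda',\lb')$ of $\Omega$ with $\omega'\neq\pm\omega$. We show that $D\Phi$ vanishes near $\omega$ for all $\Phi$ concentrated at $\omega'$, with neighbourhoods that do not depend on $\Phi$. A partition of unity then gives $\supp D\Phi\subset\supp\Phi$. There are three cases.

First, let $\lambda'\neq\pm\lambda$. Choose a regular configuration $(\lambda;\lb_1,\lb_2,\lb)$ in which neither $\lb_1$ nor $\lb_2$ is proportional to $\lb'$. Take $\Phi_1$ and $\Phi_2$ concentrated at its first two legs, and $\Phi_3=\Phi$. No two momenta are collinear, so (\ref{WD}) applies. On the supports of $\Phi_2$ and $\Phi_3$ neither the undotted nor the dotted spinors coincide. Hence the first term of (\ref{WD}) vanishes, whatever $D\Phi_1$ is, and similarly so does the second. We are left with $A_3(\Phi_1,\Phi_2,D\Phi)=0$. By non-degeneracy of (\ref{E}), $D\Phi$ vanishes near $\omega$.

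Second, let $\lb'\neq\pm\lb$. This is the mirror image of the first case.

The only remaining possibility is $\omega'=\pm(\lambda,-\lb)$. Choose any regular configuration $(\lambda;\lb_1,\lb_2,\lb)$ and take the fields as before. Again no two momenta are collinear. The first term of (\ref{WD}) now involves $D\Phi_1$ only near $\pm(\lambda,\lb-\lb_2)$. Since $\lb_1=-\lb-\lb_2$ and both $\lb$ and $\lb_2$ are non-zero, we have $\lb-\lb_2\neq\pm\lb_1$. By the second case, $D\Phi_1$ vanishes there. The second term of (\ref{WD}) vanishes for the same reason, and non-degeneracy once more shows that $D\Phi=0$ near $\omega$.

\end{document}
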